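# Finite propagation speed on metric graphs: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the wave equation $u_{tt}-u''+Vu=0$ on a metric graph has finite propagation speed. The potential is any complex locally integrable function. The boundary conditions are arbitrary linear conditions on a finite graph, or arbitrary local ones on a locally finite graph. Either all solutions propagate with speed at most one, or no finite speed works. The first case occurs if and only if, at every vertex, the least singular value of a matrix built from Weyl functions is not exponentially small. We also characterize algebraically the vertex conditions that give finite speed for every potential, for zero potential, and for some potential.

## 1. Previous results

Kostrykin, Potthoff and Schrader [KPS] proved finite propagation speed on finite metric graphs for $V=0$ and sufficiently regular data. They assumed local self-adjoint boundary conditions with a non-negative boundary form, $\Omega_{\mathcal M}\ge0$, and left the other Laplacians open. Schrader [Sc] had treated all self-adjoint Laplacians on star graphs, and non-negative Laplacians when one of the two points lies on an external edge.

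For non-negative self-adjoint operators, finite speed is equivalent to the Davies–Gaffney estimate (Coulhon and Sikora [CS, Theorem 3.4]). With the usual weighted-form argument, this covers all local self-adjoint conditions on a finite graph. We therefore regard that case as known.

Work on non-self-adjoint conditions has concentrated on spectra and well-posedness. Hussein, Krejčiřík and Siegl [HKS] introduced the class of regular conditions. Engel and Kramar Fijavž [EK] gave sufficient conditions for generating a cosine family. Hussein [Hu], following Hussein and Mugnolo [HM], characterized the Laplacians on finite graphs that generate semigroups or cosine families.

We assume no self-adjointness, semiboundedness or well-posedness, and we obtain a condition that is also necessary.

## 2. Results

### Setting

Let $\mathcal G$ be a connected metric graph, finite or infinite, in which each vertex $v$ has finite degree $n_v$. Edges are compact intervals or half-lines. Loops and multiple edges are allowed. No uniform bounds on lengths or degrees are assumed. Let $d$ be the path metric and $U(p,r)$ the open ball.

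Let $V\in L^1_{\rm loc}(\mathcal G;\mathbb C)$, so that $V$ is integrable up to each vertex, and put $Hy=-y''+Vy$. Let $\mathcal D$ consist of the functions that are $W^{2,1}$ on every compact segment of every closed edge. For $y\in\mathcal D$, write
$$[y]_v=(y(v),y'(v))\in\mathbb C^{n_v}\oplus\mathbb C^{n_v}$$
for the boundary values and the derivatives directed away from $v$.

A *boundary condition* is any linear subspace $\mathcal M\subset\prod_v\mathbb C^{2n_v}$. Put $\mathcal D_{\mathcal M}=\{y\in\mathcal D:([y]_v)_v\in\mathcal M\}$. Let $\mathcal M_v$ be the projection of $\mathcal M$ to the factor at $v$. We call $\mathcal M$ *local* if $\mathcal M=\prod_v\mathcal M_v$.

A *solution* on $[0,T)$ with data $f,g\in L^1_{\rm loc}$ is a function $u\in C([0,T);L^1_{\rm loc}(\mathcal G))$ such that, for all $\varphi\in C_c^\infty(-\infty,T)$,
$$u_\varphi:=\int_0^T\varphi(t)u(t)\,dt\in\mathcal D_{\mathcal M},\qquad u_{\varphi''}+Hu_\varphi=\varphi(0)g-\varphi'(0)f.\tag{1}$$
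This includes classical solutions and the spectral solutions of [KPS] with arbitrary $L^2$ data.

We say that $(V,\mathcal M)$ has *propagation speed at most $c$* if the following holds for every $T$ and every solution. Whenever $f=g=0$ on a relatively compact ball $U(p,r)$,
$$u(t)=0\ \text{ on } U(p,r-ct)\qquad\text{for } 0\le t<\min(T,r/c).$$
This is a statement about all solutions. It does not assert that the Cauchy problem is solvable.

### The criterion

An *arm* at $v$ is an initial segment $[0,\delta]$ of one of the $n_v$ edge ends at $v$. For large $\kappa$, let $\psi(\cdot,\kappa)$ solve
$$(H+\kappa^2)\psi=0,\qquad \psi(0)=1,\quad\psi(\delta)=0,$$
and put $m(\kappa)=-\psi'(0,\kappa)$. Up to sign, this is the Weyl function of the arm.

Write $\mathcal M_v=\{(a,b):A_va+B_vb=0\}$, where the matrices have at least $n_v$ rows (zero rows are allowed). Choose one arm in each edge end at $v$ and set
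$$\Lambda_v(\kappa)=A_v-B_v\operatorname{diag}\big(m_1(\kappa),\dots,m_{n_v}(\kappa)\big),\qquad \sigma_v(\kappa)=\min_{|a|=1}|\Lambda_v(\kappa)a|.$$
For a scalar or vector function $F$, put
$$h(F)=\limsup_{\kappa\to+\infty}\kappa^{-1}\log|F(\kappa)|.$$
We call $F$ *exponentially small* if $h(F)<0$.

**Definition.** The vertex $v$ is *causal* if $\sigma_v$ is not exponentially small.

Section 3 shows that this does not depend on the choice of arms or matrices.

**Theorem 1.**

(a) If every vertex is causal, then $(V,\mathcal M)$ has propagation speed at most $1$.

(b) Suppose that $\mathcal G$ is finite or $\mathcal M$ is local, and that a vertex $v$ is not causal. Then, for some $T>0$, there is a solution on $[0,T)$ whose data vanish near $v$ and whose support contains $(0,v)$. It is smooth in time and compactly supported in space. In particular, there is no finite propagation speed. If $\mathcal M$ is local, the data can be taken to vanish identically.

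The dependence on the potential is governed by the algebraic set
$$Z_v=\{z\in\mathbb C^{n_v}: A_v-B_v\operatorname{diag}(z)\text{ is not injective}\}.$$
Write $\mathbf 1=(1,\dots,1)$ and $\operatorname{dist}(\cdot,\emptyset)=\infty$.

**Theorem 2.** The vertex $v$ is causal

(a) for every complex $V\in L^1_{\rm loc}$ if and only if $\liminf_{\kappa\to+\infty}\operatorname{dist}(\kappa\mathbf 1,Z_v)>0$;

(b) for $V=0$ if and only if $\kappa\mathbf 1\notin Z_v$ for some $\kappa$;

(c) for some $V$ if and only if $Z_v\ne\mathbb C^{n_v}$.

A local condition is *self-adjoint* if, at each vertex, $\dim\mathcal M_v=n_v$ and $\langle a,\tilde b\rangle=\langle b,\tilde a\rangle$ for all $(a,b),(\tilde a,\tilde b)\in\mathcal M_v$. Let $H_p$ denote $H$ with domain $\{y\in\mathcal D_{\mathcal M}\cap L^p:Hy\in L^p\}$.

**Corollary 3.**

(i) Every local self-adjoint condition has propagation speed at most $1$, for every complex $V\in L^1_{\rm loc}$.

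(ii) If $\mathcal G$ is finite and $\dim\mathcal M\ge\sum_vn_v$, then finite propagation speed forces $\mathcal M$ to be local. In particular, a self-adjoint Laplacian on a finite graph has finite propagation speed if and only if its boundary condition is local.

(iii) If $\mathcal M$ is local and $-H_p$ generates a $C_0$-semigroup for some $1\le p<\infty$, then the propagation speed is at most $1$.

**Corollary 4.** Let $\mathcal G$ be complete, $V$ real, and $\mathcal M$ local and self-adjoint. Let $H_c$ be the restriction of $H_2$ to compactly supported functions.

(i) Let $\tilde H$ be any self-adjoint extension of $H_c$, semibounded or not. Every compactly supported $f\in L^2$ lies in the domain of $\cos(t\sqrt{\tilde H})$, and $\cos(t\sqrt{\tilde H})f$ is supported within distance $|t|$ of $\operatorname{supp}f$.

(ii) If $H_c$ is bounded below, it is essentially self-adjoint.

### Examples

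In each example $(a,b)=[y]_v$, and $Z_v$ is found by substituting $b_j=-z_ja_j$.

1. *Finite speed without a semigroup.* For $a_1=0$, $b_1=a_2$, we get $Z_v=\emptyset$. The vertex is causal for every potential. Yet on two half-lines the Laplacian with this condition generates no $C_0$-semigroup on $L^2$ [HM].

2. *A potential can create finite speed.* For $a_1=a_2$, $b_1=b_2$, the vertex is causal exactly when $m_1-m_2$ is not exponentially small. For real $V$, Simon's local Borg–Marchenko theorem [Si, Theorem 1.2] shows that this holds exactly when $V_1$ and $V_2$ do not agree a.e. on any interval $(0,\varepsilon)$.

3. *A bounded real potential can destroy finite speed.* For
$$a_1=a_2,\quad a_3=a_4,\quad b_1-b_2=a_3,\quad b_3+b_4=a_1,$$
we get $Z_v=\{(z_1-z_2)(z_3+z_4)=1\}$. The vertex is causal for $V=0$. Now let $V=1$ on arms 1 and 3, and $V=0$ on arms 2 and 4. Then $(m_j)$ is exponentially close to $(\sqrt{\kappa^2+1},\kappa,\sqrt{\kappa^2+1},\kappa)\in Z_v$, so the vertex is not causal.

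### What is new

To my knowledge, Theorem 1 and Theorem 2(a),(c) are new. The condition in Theorem 2(b) is familiar. For square matrices it is the regularity condition of [HKS], a one-dimensional form of the Lopatinskii condition for constant-coefficient mixed problems [Hö, §12.9]. Examples 2 and 3 show that it is neither necessary nor sufficient once a potential is present.

Corollary 3(i) contains the propagation theorem of [KPS], and Corollary 3(ii) decides the question for all the Laplacians left open there. Corollary 4(ii) is a Glazman–Povzner–Wienholtz theorem for arbitrary self-adjoint vertex conditions. Kostenko, Malamud and Nicolussi [KMN] proved it for Kirchhoff and $\delta$ conditions, allowing weights and distributional potentials, which we do not treat.

## 3. Tools

### Estimates on an arm

On a compact segment $I$, variation of constants gives
$$\|y\|_{W^{2,1}(I)}\le C\big(\|y\|_{L^1(I)}+\|Hy\|_{L^1(I)}\big).\tag{2}$$

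On an arm $[0,\delta]$, let $\phi_0,\phi_1$ solve $(H+\kappa^2)\phi=0$ with $(\phi(0),\phi'(0))$ equal to $(1,0)$ and $(0,1)$ respectively. They are entire in $\kappa$. The standard Volterra iteration gives, for $\operatorname{Re}\kappa\ge1$,
$$\kappa\phi_1(x)=\sinh\kappa x+O(|\kappa|^{-1}e^{x\operatorname{Re}\kappa}),\qquad|\phi_0(x)|+|\phi_1'(x)|\le Ce^{x\operatorname{Re}\kappa}.\tag{3}$$
Apply (3) starting from the endpoint $\delta$, and normalize at $0$. This shows that $\psi$ exists and is holomorphic on a half-plane $\operatorname{Re}\kappa\ge\omega$, where
$$|\psi(x)|+|\kappa|^{-1}|\psi'(x)|\le Ce^{-x\operatorname{Re}\kappa}.\tag{4}$$
The Dirichlet Green function of $H+\kappa^2$ on the arm is $G(x,x')=\phi_1(\min(x,x'))\,\psi(\max(x,x'))$. Hence
$$|G(x,x')|\le Ce^{-|x-x'|\operatorname{Re}\kappa}.\tag{5}$$
For $y\in W^{2,1}(0,\delta)$, two integrations by parts give
$$y'(0)+m\,y(0)=\int_0^\delta\psi\,(H+\kappa^2)y\,dx-\psi'(\delta)\,y(\delta).\tag{6}$$
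Take $y=e^{-\kappa x}$ in (6). By (4) and dominated convergence,
$$m(\kappa)=\kappa+o(1)\qquad(\kappa\to+\infty).\tag{7}$$

Next take for $y$ the function $\psi$ of a longer arm. Then (6) shows that the two functions $m$ differ by $O(\kappa e^{-2\kappa\delta})$. Exponentially small changes of the $m_j$ change $\sigma_v$ by an exponentially small amount. Thus causality does not depend on the arms. It does not depend on the matrices either, because $|A_va+B_vb|$ is comparable to the distance from $(a,b)$ to $\mathcal M_v$.

Let $n=n_v$. By the Cauchy–Binet formula, the sum of $|D|^2$ over the $n\times n$ minors $D$ of $\Lambda_v$ equals $\det\Lambda_v^*\Lambda_v$. This lies between $\sigma_v^{2n}$ and $\sigma_v^2\|\Lambda_v\|^{2n-2}$. Since $\|\Lambda_v\|=O(\kappa)$,
$$v\text{ is causal}\iff h(D)=0\text{ for some }n\times n\text{ minor }D\text{ of }\Lambda_v.\tag{8}$$

### Laplace transforms

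Write $\hat w(\kappa)=\int_{\mathbb R}w(t)e^{-\kappa t}dt$. We use Laplace inversion in the following standard form. Let $F$ be holomorphic on $\operatorname{Re}\kappa\ge\omega>0$ with values in a Banach space. Suppose that
$$\|F(\kappa)\|\le C_N|\kappa|^{-N}e^{-a\operatorname{Re}\kappa}$$
for $N=2$ and some real $a$. Then $F=\hat w$, where $w$ is continuous, exponentially bounded, and zero for $t\le a$. If the bound holds for all $N$, then $w$ is smooth.

Let $\mathcal R$ be the ring of functions that are holomorphic and polynomially bounded on some right half-plane. Two functions are identified if they agree far to the right. By (4), every $m_j$ lies in $\mathcal R$. Clearly $h\le0$ on $\mathcal R$, and $h(F_1+F_2)\le\max(h(F_1),h(F_2))$.

The next lemma is classical.

**Lemma 5.**

(i) If $w:\mathbb R\to\mathbb C$ is continuous, exponentially bounded and zero near $-\infty$, then $h(\hat w)=-\inf\operatorname{supp}w$.

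(ii) For $F_1,F_2\in\mathcal R$, we have $h(F_1F_2)=h(F_1)+h(F_2)$. Hence $\mathfrak p=\{F\in\mathcal R:h(F)<0\}$ is a prime ideal.

*Proof.* (i) The inequality "$\le$" is immediate. Conversely, let $h(\hat w)<-a$. The entire function
$$F(\kappa)=\int_{-\infty}^aw(t)e^{\kappa(a-t)}dt$$
has exponential type and is bounded on $\operatorname{Re}\kappa\le0$. It is also bounded on the positive axis, since for large $\kappa$ it equals $e^{\kappa a}\hat w(\kappa)-\int_a^\infty w(t)e^{\kappa(a-t)}dt$. By the Phragmén–Lindelöf principle in the two right quadrants, $F$ is bounded, hence constant. It tends to $0$ as $\kappa\to-\infty$. So $F=0$, and $w=0$ on $(-\infty,a)$.

(ii) For large $N$, we have $\kappa^{-N}F_i=\hat w_i$ with $w_i$ as in (i). Titchmarsh's convolution theorem [Ti] states that
$$\inf\operatorname{supp}(w_1*w_2)=\inf\operatorname{supp}w_1+\inf\operatorname{supp}w_2.$$
Now apply (i). ∎

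Part (ii) lets us divide by a minor $D$ with $h(D)=0$, even if $D$ has arbitrarily large positive zeros. This use of Titchmarsh's theorem is in the spirit of Mikusiński's operational calculus.

## 4. Proof of Theorem 1(a)

Let $u$ be a solution on $[0,T)$ whose data vanish on the relatively compact ball $U=U(p,r)$. Fix $0<T_1<T$ and $0<r_1<r$.

**Step 1: smoothing and transforming.** For $\rho\in C_c^\infty(0,\infty)$, put
$$w(t)=\int_0^T\rho(t-s)u(s)\,ds,\qquad t<T.$$
Then $w$ is smooth with values in $L^1_{\rm loc}$, and $w(t)=0$ for $t\le0$. By (1), $w(t)\in\mathcal D_{\mathcal M}$, and $w_{tt}+Hw=0$ on $U$. By (2), $w$ is smooth with values in $W^{2,1}(I)$ for each compact edge segment $I\subset U$.

Choose a smooth function $\chi$ that equals $1$ on $(-\infty,T_1]$ and $0$ on $[T_2,\infty)$, where $T_1<T_2<T$. On $U$, put $y=\widehat{\chi w}$. All point values of $y$, including the one-sided values at vertices, belong to $\mathcal R$. We have $[y]_v\in\mathcal M_v$ for $v\in U$. Moreover, as $\kappa\to+\infty$,
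$$(H+\kappa^2)y=\int(2\chi'w_t+\chi''w)e^{-\kappa t}dt=O(e^{-\kappa T_1})\quad\text{in }L^1(I).\tag{9}$$

**Step 2: a finite graph.** Fix a point $q\in U(p,r_1)$ that is not a vertex. The set $K=\{x:d(p,x)\le r_1\}$ is compact, so it meets finitely many edges. Declare the following points to be vertices as well: the point $q$, the finitely many points at distance $r_1$ from $p$, and one interior point of each loop in $K$. Then $K$ is a finite graph without loops. It contains every edge at each vertex of $U(p,r_1)$.

At each new vertex, $y$ satisfies the conditions $a_1=a_2$, $b_1+b_2=0$. The corresponding determinant is $-(m_1+m_2)$. By (7) and (8), the new vertices are causal too.

For each vertex $v$ of $K$, define
$$\theta(v)=-h(y(v))\in[0,\infty].$$
By Lemma 5(i), this is the time at which the boundary values of $\chi w$ at $v$ begin to be non-zero.

**Step 3: an inequality at each vertex.** Let $d(p,v)<r_1$. Let the edges at $v$ have lengths $\delta_j$ and other endpoints $v_j$. We claim that
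$$\theta(v)\ \ge\ \Theta:=\min\Big\{T_1,\ \min_j\big(\delta_j+\theta(v_j)\big)\Big\}.\tag{10}$$

Use these edges as arms, and put $\xi=y'(v)+\operatorname{diag}(m_j)\,y(v)$. By (4), (6) and (9), we have $h(\xi)\le-\Theta$. The vertex condition reads
$$\Lambda_v\,y(v)=-B_v\,\xi.$$
By (8), there is a maximal minor $D$ of $\Lambda_v$ with $h(D)=0$. By Cramer's rule, each $D\,y_j(v)$ is a linear combination of the entries of $\xi$ with polynomially bounded coefficients. Lemma 5(ii) now gives
$$h(y_j(v))=h(D\,y_j(v))\le-\Theta.$$
This proves (10).

**Step 4: following the signal backwards.** Suppose that $\theta(q)<T_1$. By (10), we can move from $q$ along an edge so that $\theta$ decreases by at least the length of that edge. We can repeat this as long as the current vertex lies in $U(p,r_1)$.

Since $\theta$ strictly decreases, no vertex is visited twice. The walk therefore ends at distance $r_1$ from $p$, and its length is at least $r_1-d(p,q)$. Since $\theta\ge0$ at its end, $\theta(q)\ge r_1-d(p,q)$. In all cases, then,
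$$\theta(q)\ge\min\{T_1,\ r_1-d(p,q)\}.$$

By Lemma 5(i), $w(t,q)=0$ for $t$ below this minimum. Letting $T_1\uparrow T$ and $r_1\uparrow r$ gives $w(t)=0$ on $U(p,r-t)$ for $0\le t<\min(T,r)$. Finally let $\rho$ run through an approximate identity. This gives the same statement for $u(t)$ when $t>0$, and the case $t=0$ follows by continuity. ∎

## 5. Proof of Theorem 1(b)

Take all arms of the same length $\delta$, with $2\delta$ less than the length of every edge at $v$. If $\mathcal G$ is finite, take $2\delta$ less than every edge length.

**Step 1: a wave emitted by the vertex.** By (8), all maximal minors of $\Lambda_v$ lie in $\mathfrak p$. By Lemma 5(ii), $\mathcal R/\mathfrak p$ is an integral domain. Over its field of fractions, $\Lambda_v$ therefore has a non-zero kernel vector. Clearing denominators gives $z\in\mathcal R^{n_v}$, an index $j_0$, and $\varepsilon\in(0,\delta/6)$ such that
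$$h(z_{j_0})=0,\qquad h(\Lambda_vz)<-\varepsilon.$$

Choose $\rho\in C_c^\infty(\mathbb R)$ with $\inf\operatorname{supp}\rho=0$. Then $h(\hat\rho)=0$, and $\hat\rho$ decays faster than any power of $|\kappa|$ in the right half-plane. On the $j$-th arm at $v$, define $u_j$ by
$$\hat u_j(x,\kappa)=\hat\rho(\kappa)\,z_j(\kappa)\,\psi_j(x,\kappa).$$
By (2), (4) and Laplace inversion, $u_j$ is smooth in $t$ with values in $W^{2,1}(0,\delta)$. It solves the wave equation and vanishes for $t\le x$. For $t\le\varepsilon$, we may therefore extend these functions by zero to a function $u(t)\in\mathcal D$.

The transform of $A_vu(t,v)+B_vu'(t,v)$ is $\hat\rho\,\Lambda_vz$. By Lemma 5(i),
$$\beta(t):=[u(t)]_v\in\mathcal M_v\qquad(t\le\varepsilon).$$
By Lemma 5(ii), $h(\hat\rho z_{j_0})=0$. Hence $\inf\operatorname{supp}u_{j_0}(\cdot,0)=0$, and $(0,v)$ lies in the support of $u$.

The boundary data of $u$ at all other vertices are zero. If $\mathcal M$ is local, $u$ is thus a solution on $[0,\varepsilon)$ with zero data, and the proof is complete.

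**Step 2: non-local conditions.** Let $\mathcal G$ be finite. Choose a linear right inverse $E:\mathcal M_v\to\mathcal M$ of the projection. We will add functions supported on the arms at the other vertices, so that the full boundary data become $E\beta(t)$ for $0\le t<\varepsilon/2$. This leaves $u$ unchanged on the arms at $v$, so it proves the theorem.

Fix an arm at another vertex, and let $(a(t),b(t))$ be the corresponding components of $E\beta(t)$. After a cutoff that does not change them for $t\le\varepsilon/2$, they are smooth and supported in $[0,\varepsilon]$. Define $Y$ by
$$\hat Y=\hat a\,\phi_0+\hat b\,\phi_1.$$
By (2), (3) and inversion, $Y$ is smooth in $t\in\mathbb R$ with values in $W^{2,1}(0,\delta)$. It solves the wave equation and has boundary data $(a,b)$ at $x=0$. It remains to make it vanish near $x=\delta$.

Let $\zeta(x)$ be smooth, equal to $1$ for $x\le\delta/3$ and to $0$ for $x\ge2\delta/3$. Let $\eta\in C_c^\infty(-\varepsilon,\varepsilon)$ equal $1$ on $[0,\varepsilon/2]$. Put
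$$F=\eta(t)\,(\partial_t^2+H)(\zeta Y)=-\eta(t)\,(2\zeta'Y'+\zeta''Y).$$
This is supported in $(-\varepsilon,\varepsilon)\times J$, where $J=[\delta/3,2\delta/3]$. Define $R$ by
$$\hat R(x)=\int_JG(x,x')\hat F(x')\,dx'.$$
By (2), (5) and inversion, $R$ is smooth in $t$ with values in $W^{2,1}(0,\delta)$, and $(\partial_t^2+H)R=F$. Also $R(t,x)=0$ whenever $t+\varepsilon\le\operatorname{dist}(x,J)$.

For $t<\varepsilon/2$ we have $t+\varepsilon<\delta/4$, so $R$ vanishes near both ends of the arm. Thus, for $0\le t<\varepsilon/2$, the function $\zeta Y-R$ solves the wave equation, has boundary data $(a,b)$ at $0$, and vanishes near $\delta$. Its extension by zero is the required correction. ∎

## 6. Proof of Theorem 2

We first construct potentials with prescribed Weyl asymptotics. The method is to solve Simon's $A$-equation [Si, (1.28)] locally, with complex data.

**Lemma 6.** Let $\alpha\in L^1((0,\infty);\mathbb C)$ and $4\delta\|\alpha\|_1<1$. There is $V\in L^1(0,\delta)$ such that
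$$m(\kappa)=\kappa+\int_0^\infty\alpha(t)e^{-2\kappa t}dt+O(\kappa e^{-2\kappa\delta})\qquad(\kappa\to+\infty).$$

*Proof.* Let $(S_xf)(t)=f(t+x)$ on $L^1(0,\infty)$. Consider the equation
$$\alpha_x=S_x\alpha+\int_0^xS_{x-s}(\alpha_s*\alpha_s)\,ds,\qquad0\le x\le\delta.$$
Its right side maps the closed ball of radius $2\|\alpha\|_1$ in $C([0,\delta];L^1)$ into itself, with Lipschitz constant at most $4\delta\|\alpha\|_1<1$. So there is a solution.

Let $k(s,t)$ be a jointly measurable version of $(\alpha_s*\alpha_s)(t)$. For $\kappa>0$, put
$$V(x)=\alpha(x)+\int_0^xk(s,x-s)\,ds,\qquad\nu(x)=\int_0^\infty\alpha_x(t)e^{-2\kappa t}dt.$$
Then $V\in L^1(0,\delta)$ by Fubini's theorem, and $|\nu|\le2\|\alpha\|_1$. We also have $\int_s^\infty k(s,t-s)e^{-2\kappa t}dt=e^{-2\kappa s}\nu(s)^2$. Therefore
$$\begin{aligned}e^{-2\kappa x}\nu(x)&=\int_x^\infty\alpha(t)e^{-2\kappa t}dt+\int_0^x\!\!\int_x^\infty k(s,t-s)e^{-2\kappa t}\,dt\,ds\\&=\nu(0)+\int_0^xe^{-2\kappa s}\big(\nu(s)^2-V(s)\big)\,ds.\end{aligned}$$
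Hence $\nu'=2\kappa\nu+\nu^2-V$. It follows that $y(x)=\exp(-\kappa x-\int_0^x\nu)$ solves $(H+\kappa^2)y=0$. Moreover $y(0)=1$, $y'(0)=-\kappa-\nu(0)$, and $y(\delta)=O(e^{-\kappa\delta})$. Now apply (6) and (4). ∎

We use two standard facts from real algebraic geometry.

* **Growth** [Hö, Appendix A.2]. A non-negative semialgebraic function of $\kappa$ either vanishes for all large $\kappa$, or is at least $\kappa^{-N}$ for some $N$ and all large $\kappa$.
* **Curve selection** [Mi, Lemma 3.1]. Let $X$ be a real algebraic set and $Q$ a real polynomial. If $0$ lies in the closure of $X\cap\{Q>0\}$, there is a real analytic curve $\gamma:[0,\varepsilon)\to X$ with $\gamma(0)=0$ and $Q(\gamma(\tau))>0$ for $\tau>0$.

Drop the index $v$. The set $Z$ is the common zero set of the $n\times n$ minors $P(z)$ of $A-B\operatorname{diag}(z)$. These are polynomials of degree at most $n$.

**Proof of (b) and (c).** Suppose that $V$ equals a constant $c_j\ge0$ on arm $j$. Then $m_j=k_j\coth(k_j\delta)$ with $k_j=\sqrt{\kappa^2+c_j}$, so $m_j-k_j$ is exponentially small. By (8), the vertex is causal exactly when some $P(k_1,\dots,k_n)$ is not exponentially small. If all $c_j=0$, these functions are polynomials in $\kappa$. This proves (b).

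If $Z=\mathbb C^n$, then $\sigma\equiv0$ for every potential. Otherwise, choose a minor $P$ and a point $z^0\in(0,\infty)^n$ with $P(z^0)\ne0$, and put $c_j=(z_j^0)^2$. The function $\kappa\mapsto|P(k_1,\dots,k_n)|^2$ is semialgebraic, real analytic on $\mathbb R$, and non-zero at $0$. It therefore does not vanish for all large $\kappa$, so it is eventually at least $\kappa^{-N}$. This proves (c).

**Proof of (a).** Suppose that $\operatorname{dist}(\kappa\mathbf1,Z)\ge2\eta>0$ for large $\kappa$. By the Tarski–Seidenberg theorem, the function
$$g(\kappa)=\min\{|(A-B\operatorname{diag}(z))a|:\ |a|=1,\ |z-\kappa\mathbf1|\le\eta\}$$
is semialgebraic. It is positive for large $\kappa$. By (7), every potential satisfies $\sigma(\kappa)\ge g(\kappa)\ge\kappa^{-N}$ for large $\kappa$. So the vertex is causal.

Conversely, suppose that the lower limit is $0$. Let $X\subset\mathbb C\times\mathbb C^n$ be the set of $(s,\mu)$ satisfying the polynomial equations
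$$s^nP(s^{-1}\mathbf1+\mu)=0\quad\text{for all maximal minors }P.$$
By assumption, the origin lies in the closure of $X\cap\{|s|^2>0\}$. Curve selection gives convergent power series $s(\tau)\not\equiv0$ and $\mu(\tau)$, vanishing at $0$, that satisfy these equations. The equations then hold for small complex $\tau$ too. After a holomorphic change of parameter, $s(\tau)=\tau^\ell$ for some integer $\ell\ge1$. Thus
$$\kappa\mathbf1+\mu(\kappa^{-1/\ell})\in Z\quad\text{for all large }\kappa,\tag{11}$$
where $\mu_j(\tau)=\sum_{k\ge1}c_{jk}\tau^k$ and $|c_{jk}|\le C^k$. Put
$$\alpha_j(t)=\sum_{k\ge1}c_{jk}\,\frac{2^{k/\ell}\,t^{k/\ell-1}}{\Gamma(k/\ell)}.$$
For $\kappa>C^\ell$, termwise integration converges absolutely and gives
$$\int_0^\infty\alpha_j(t)e^{-2\kappa t}dt=\mu_j(\kappa^{-1/\ell}).$$
Truncating $\alpha_j$ to $(0,1)$ gives an $L^1$ function and changes this integral by $O(e^{-2\kappa})$. On sufficiently short arms, Lemma 6 provides potentials for which $m_j-\kappa-\mu_j(\kappa^{-1/\ell})$ is exponentially small. By (11), $\sigma$ is then exponentially small, so the vertex is not causal. ∎

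## 7. Proofs of the corollaries

**Corollary 3(i).** On the space of first components of elements of $\mathcal M_v$, choose a linear map $L$ with $(a,La)\in\mathcal M_v$. For $(a,b)\in\mathcal M_v$, self-adjointness gives $\langle a,b\rangle=\langle La,a\rangle$.

If $z\in Z_v$, there is a unit vector $a$ with $(a,-\operatorname{diag}(z)a)\in\mathcal M_v$. Then $\big|\sum_jz_j|a_j|^2\big|\le\|L\|$, so $\operatorname{Re}z_j\le\|L\|$ for some $j$. Hence $\operatorname{dist}(\kappa\mathbf1,Z_v)\ge\kappa-\|L\|$. Apply Theorems 2(a) and 1(a). ∎

**Corollary 3(ii).** By Theorem 1(b), finite speed implies that every vertex is causal. So $\Lambda_v(\kappa)$ is injective for some $\kappa$. This means that $\mathcal M_v$ meets the $n_v$-dimensional space $\{(a,-\operatorname{diag}(m_j)a)\}$ only in $0$. Hence $\dim\mathcal M_v\le n_v$. The inclusion $\mathcal M\subset\prod_v\mathcal M_v$ must then be an equality, by dimension.

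Self-adjoint Laplacians on a finite graph have $\dim\mathcal M=\sum_vn_v$, so the last assertion follows with (i). For a non-local self-adjoint Laplacian, the counterexample of Section 5 is smooth in time with values in $\operatorname{Dom}H_2$. It is therefore the solution given by the spectral theorem. ∎

**Corollary 3(iii).** This is Lyubich's uniqueness argument. Suppose that some vertex is not causal, and let $u$ be the solution with zero data from Section 5, Step 1. Put $y=\widehat{\chi u}$, with $\chi$ as in Section 4 and $T=\varepsilon$. Then $y\in\operatorname{Dom}H_p$, and as in (9),
$$\|(H+\kappa^2)y\|_p=O(e^{-\kappa T_1}).$$
By the Hille–Yosida theorem, $(H_p+\kappa^2)^{-1}$ is uniformly bounded for large $\kappa$. So $\|y\|_p=O(e^{-\kappa T_1})$. Pairing with test functions and applying Lemma 5(i) gives $u(t)=0$ for $t<T_1$. This contradicts $(0,v)\in\operatorname{supp}u$. Thus all vertices are causal, and Theorem 1(a) applies. ∎

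**Corollary 4.** (i) Fix $T>0$. By the Hopf–Rinow theorem, closed balls are compact. Choose a closed ball $K$ whose open ball contains the $(T+1)$-neighbourhood of $\operatorname{supp}f$ and whose bounding sphere contains no vertex. Impose Dirichlet conditions on this sphere. The resulting operator $H_K$ on the compact graph $K$ is self-adjoint and bounded below, because an integrable potential is infinitesimally form bounded with respect to a self-adjoint Laplacian on $K$.

Put $u(t)=\cos(t\sqrt{H_K})f$. Apply Corollary 3(i) on $K$, whose path metric dominates $d$. It shows that $u(t)$ is supported within distance $t$ of $\operatorname{supp}f$. Extended by zero, $u$ is therefore a solution on $[0,T)\times\mathcal G$ with data $(f,0)$, and $u_\varphi\in\operatorname{Dom}H_c$.

Let $E_N$ be the spectral projection of $\tilde H$ for $[-N,N]$. Applying $E_N$ to (1) gives the weak form of an ordinary differential equation with the bounded coefficient $\tilde HE_N$. Hence
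$$E_Nu(t)=\cos(t\sqrt{\tilde H})E_Nf.$$
Let $N\to\infty$. Since $\cos(t\sqrt{\tilde H})$ is closed, $f$ lies in its domain and has image $u(t)$. As $T$ is arbitrary and the cosine is even, (i) follows.

(ii) We follow the wave-equation method of Povzner and Chernoff [Ch]. After adding a constant to $V$, assume that $H_c\ge1$. Let $\tilde H\ge1$ be the Friedrichs extension, and let $y\perp\operatorname{Ran}H_c$. For compactly supported $f\in L^2$, pair (1) with $y$, using the solution constructed in (i). This gives
$$\langle y,\cos(t\sqrt{\tilde H})f\rangle=\langle y,f\rangle\qquad(t\ge0).$$
By the spectral theorem, the average of the left side over $[0,T]$ tends to $0$ as $T\to\infty$. So $\langle y,f\rangle=0$ for all such $f$, and $y=0$. A symmetric operator $H_c\ge1$ with dense range is essentially self-adjoint. ∎
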